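# Rényi resolvability from one moment inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Yu–Tan theorem on the Rényi resolvability of a discrete memoryless channel. Achievability at every order in $(0,\infty]$ follows from one elementary inequality for the average of i.i.d. nonnegative random variables. The converse at every order follows from subadditivity of Shannon entropy after a change of measure. The proof uses no type counting, covering lemma, minimax theorem or concentration over codebooks. With the textbook estimates for type classes, the same two lemmas also give the exact asymptotics of the normalized divergence at every rate.

## 1. The theorem

Let $W$ be a channel between finite alphabets $\mathcal X$ and $\mathcal Y$, with rows $W_a$, and let $Q$ be a distribution on $\mathcal Y$. For $x\in\mathcal X^n$ write $W_x=W_{x_1}\times\dots\times W_{x_n}$. For a distribution $\mu$ on letters or on words, write $\mu W=\sum_x\mu(x)W_x$. Logarithms are natural. The Rényi divergence is
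$$D_\alpha(A\|B)=\frac1{\alpha-1}\log\sum_y A(y)^\alpha B(y)^{1-\alpha},$$
extended by limits to $\alpha=0,1,\infty$. We write $D=D_1$ for relative entropy.

Fix a rate $R\ge0$ and put $M=\lfloor e^{nR}\rfloor$, so that $M\ge e^{nR}/2$. A *code* is a list $C=(x(1),\dots,x(M))$ of words in $\mathcal X^n$. Define
$$W_C=\frac1M\sum_{m=1}^M W_{x(m)},\qquad \Delta_\alpha(n,R)=\min_C D_\alpha(W_C\|Q^n).$$

**Theorem 1.** *Suppose that $PW=Q$ for some $P$. For $\alpha\in(0,\infty]$ let*
$$R_\alpha=\min_{P:\,PW=Q}\ \sum_a P(a)\,D_{\max\{\alpha,1\}}(W_a\|Q).$$

*(a) If $R>R_\alpha$, then $\Delta_\alpha(n,R)\to0$ exponentially fast.*

*(b) If $R<R_\alpha$, then there is $c>0$ such that $\Delta_\alpha(n,R)\ge cn$ for all $n$.*

*Consequently*
$$\inf\{R:\Delta_\alpha(n,R)\to0\}=\inf\{R:\tfrac1n\Delta_\alpha(n,R)\to0\}=R_\alpha .$$

For $\alpha\in(0,2]\cup\{\infty\}$, the last display is the main theorem of Yu and Tan [1, Theorem 2]. Their statement has two further features, both immediate.

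* They allow a random code and use the divergence conditioned on the code. This is a generalized mean of the numbers $D_\alpha(W_C\|Q^n)$, so its infimum over random codes is again $\Delta_\alpha(n,R)$.
* They include $\alpha=0$, with threshold $0$, under the assumption that $Q\ll W_a$ for some letter $a$. The code whose words all equal $(a,\dots,a)$ then has $D_0=0$.

### Previous proofs

The case $\alpha=1$ is due to Wyner [3], Han and Verdú [4], and Hayashi [5].

Yu and Tan [1] prove achievability in three separate ways. They quote it for $\alpha\le1$. For $1<\alpha\le2$ they use concavity and subadditivity of $t^{\alpha-1}$, as in Hayashi and Matsumoto [6]; both properties fail for $\alpha>2$. For $\alpha=\infty$ they use Bernstein's inequality and a union bound over output words. Their converse passes through one-shot bounds, a multi-letter formula, and a single-letterization by the method of types, which uses Sion's minimax theorem when $\alpha<1$ [1, Appendices B–E].

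The most complete result I know is Yu's [2]. It covers all orders, with exponential decay above the threshold and exact asymptotics below it. Its main tools are the method of types and strengthened packing–covering lemmas.

Orders above $2$ have also been treated in related settings. Samorodnitsky [7] and Pathegama and Barg [8] consider binary additive noise with a uniform target. Yan and Ling [9] treat random linear codes by splitting the order into integer and fractional parts and expanding multinomially. Li, Qiu and Zhang [10] find the exact exponent of i.i.d. codebooks for classical–quantum channels and $2\le\alpha<\infty$, using the noncommutative Rosenthal inequality and a new trace inequality.

### What is new

The theorems here are known from [1, 2]. The contribution is the proof, which has two simplifications.

1. **One achievability argument replaces the separate ones.** Lemma 2 has a four-line proof that does not distinguish integer from non-integer orders, or orders below $2$ from orders above $2$. Its constants allow the order to grow exponentially with $n$, so it also gives $\alpha=\infty$.
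2. **The converse is reduced to order 1.** This gives the optimal single-letter lower bound at every blocklength, with no error term (Proposition 4).

The ingredients have a history. Lemma 2 is a Rosenthal-type inequality, and separating one summand from the rest is the classical way to prove such bounds [11]. The same step appears in [1, 6]. Moment bounds with leading constant near $1$ are obtained by other methods in [12]. Drawing codewords from a conditioned product law is from [1], and a time-sharing converse for $\alpha>1$ appears in the wiretap part of that paper. The variational formula (5) is standard [13]. Changing measure before single-letterizing is a known strong-converse technique; see Tyagi and Watanabe [14]. I do not address optimal decay exponents, negative orders or the wiretap application.

Sections 2 and 3 prove Theorem 1. They use only the following facts without proof:

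* basic properties of entropy and relative entropy;
* $D_\alpha(A\|B)$ is additive on products, nondecreasing in $\alpha$, and continuous in $\alpha$ when $A\ll B$ [13];
* the probability that the average of $n$ bounded i.i.d. variables exceeds its mean by a fixed $\delta>0$ is exponentially small. The weak law of large numbers suffices if one wants only the threshold.

## 2. Achievability

Throughout, $\beta=1+s$ with $0<s<\infty$.

**Lemma 2.** *Let $F$ be the average of i.i.d. bounded nonnegative random variables $\xi_1,\dots,\xi_M$. For $0<\varepsilon\le1$,*
$$\mathbb E F^\beta\le\big(e^{s\varepsilon}\,\mathbb E\xi_1\big)^\beta+\beta\Big(\frac2{\varepsilon M}\Big)^s\,\mathbb E\xi_1^\beta .$$

*Proof.* Let $G=F-\xi_1/M$, which is independent of $\xi_1$. If $\xi_1/M\le\varepsilon G$, then $F\le e^\varepsilon G$. Otherwise $F\le2\xi_1/(\varepsilon M)$. Put $c=e^{s\varepsilon}\mathbb E\xi_1$. By symmetry and independence,
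$$\mathbb EF^\beta=\mathbb E[\xi_1F^s]\le c\,\mathbb EG^s+\Big(\frac2{\varepsilon M}\Big)^s\mathbb E\xi_1^\beta .$$
By the weighted AM–GM inequality, $cG^s\le cF^s\le(c^\beta+sF^\beta)/\beta$. Substitute this, multiply by $\beta$, and subtract $s\,\mathbb EF^\beta$ from both sides. ∎

Now draw the words of $C$ independently from a distribution $\mu$ on $\mathcal X^n$, where $W_x\ll Q^n$ whenever $\mu(x)>0$. For each $y$ in the support of $Q^n$, apply Lemma 2 to $\xi_m=W_{x(m)}(y)$. Multiplying by $Q^n(y)^{-s}$ and summing over $y$ gives
$$\mathbb E\,e^{sD_\beta(W_C\|Q^n)}\le e^{s\beta\varepsilon}\,e^{sD_\beta(\mu W\|Q^n)}+\beta\Big(\frac2{\varepsilon M}\Big)^s\max_{x:\,\mu(x)>0}e^{sD_\beta(W_x\|Q^n)}.\tag{1}$$
This step does not use the product form of $W_x$.

Let $q$ be the least positive value of $Q$. For every distribution $A$ on $\mathcal Y^n$,
$$D_\infty(A\|Q^n)\le D_\beta(A\|Q^n)+\frac ns\log\frac1q.\tag{2}$$
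Indeed, we may assume $A\ll Q^n$. If $r=A(y)/Q^n(y)\ge1$ is the largest likelihood ratio, then $e^{sD_\beta(A\|Q^n)}\ge Q^n(y)r^{1+s}\ge q^nr^s$.

**Proof of Theorem 1(a).** First let $\alpha\in(1,\infty]$. Write $R=R_\alpha+3\delta$ and let $P$ attain $R_\alpha$. Since $P(a)W_a\le Q$, the divergence $D_\alpha(W_a\|Q)$ is finite on the support of $P$. Let $\mu$ be $P^n$ conditioned on the event
$$D_\alpha(W_x\|Q^n)=\sum_{i=1}^nD_\alpha(W_{x_i}\|Q)\le n(R_\alpha+\delta).$$
Under $P^n$ the summands are bounded and i.i.d. with mean $R_\alpha$. So the probability $p_n$ of this event tends to $1$ exponentially fast. Also $\mu\le P^n/p_n$, so $\mu W\le Q^n/p_n$.

Take $\varepsilon=e^{-n\delta}$. For every finite $\beta\in(1,\alpha]$, inequality (1) gives
$$e^{s\Delta_\beta(n,R)}\le\big(e^{\beta\varepsilon}/p_n\big)^s+\beta(4\varepsilon)^s .$$
Since $\log(u+v)\le\log u+v$ for $u\ge1$ and $v\ge0$,
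$$\Delta_\beta(n,R)\le\beta\varepsilon+\log\frac1{p_n}+\frac\beta s(4\varepsilon)^s.\tag{3}$$

If $\alpha<\infty$, take $\beta=\alpha$ in (3). If $\alpha=\infty$, take $s=\varepsilon^{-1/2}$ in (2) and (3). In both cases every error term is exponentially small.

Finally let $\alpha\le1$, so that $R>R_1$. By continuity in the order, applied at a $P$ attaining $R_1$, we have $R>R_\gamma$ for some $\gamma>1$. The claim follows from $\Delta_\alpha\le\Delta_\gamma$. ∎

## 3. Converse

When $\alpha\ge1$, delete every letter $a$ with $W_a\not\ll Q$. A code using such a letter has infinite divergence, and no $P$ with $PW=Q$ gives it positive mass.

Let $P$ range over distributions on $\mathcal X$, and $V$ over channels with $V_a\ll W_a$ for all $a$. Write $D(V\|W|P)=\sum_aP(a)D(V_a\|W_a)$ and $D(V\|Q|P)=\sum_aP(a)D(V_a\|Q)$. For $\alpha\neq1$ put $\lambda=\alpha/(1-\alpha)$, with $\lambda=-1$ at $\alpha=\infty$. Define
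$$\Phi(P,V)=\max\{D(PV\|Q),\ D(V\|Q|P)-R\},$$
$$\Psi_\alpha(P,V)=\Phi(P,V)+\lambda D(V\|W|P),$$
and
$$\Gamma_\alpha(R)=\begin{cases}\min_P\min_V\Psi_\alpha(P,V),&0<\alpha<1,\\[2pt] \min_P\Phi(P,W),&\alpha=1,\\[2pt] \min_P\max_V\Psi_\alpha(P,V),&1<\alpha\le\infty.\end{cases}\tag{4}$$
The extrema are attained. The domains are compact, and the functions are continuous for $\alpha\ge1$ and lower semicontinuous for $\alpha<1$.

The next lemma is the usual single-letterization at order $1$. It does not assume that $Y$ is produced by a memoryless channel.

**Lemma 3.** *Let $(X,Y)\in\mathcal X^n\times\mathcal Y^n$ have law $S$, and suppose $X$ takes at most $e^{nR}$ values. Let $J$ be independent of $(X,Y)$ and uniform on $\{1,\dots,n\}$. Write the law of $(X_J,Y_J)$ as $P(a)V_a(b)$. Then*
$$D(S_Y\|Q^n)\ge n\Phi(P,V),\qquad D(S_{Y|X}\|W|S_X)\ge nD(V\|W|P).$$

*Proof.* The two left sides equal
$$-H(Y)-n\,\mathbb E\log Q(Y_J)\qquad\text{and}\qquad-H(Y|X)-n\,\mathbb E\log W_{X_J}(Y_J).$$
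Entropy is subadditive and decreases under conditioning, so $H(Y)\le nH(Y_J)$ and $H(Y|X)\le nH(Y_J|X_J)$. Also
$$H(Y)\le H(X)+H(Y|X)\le nR+nH(Y_J|X_J).$$
Substituting these three bounds proves the lemma. ∎

To pass to other orders we use the following formula, valid whenever $D_\alpha(A\|B)<\infty$:
$$D_\alpha(A\|B)=\begin{cases}\min_{S\ll A}\ \big[D(S\|B)+\lambda D(S\|A)\big],&0<\alpha<1,\\[2pt] \max_{S\ll A}\ \big[D(S\|B)+\lambda D(S\|A)\big],&1<\alpha\le\infty.\end{cases}\tag{5}$$
For finite $\alpha$, the bracket equals $D_\alpha(A\|B)+D(S\|S^*)/(1-\alpha)$, where $S^*\propto A^\alpha B^{1-\alpha}$. For $\alpha=\infty$, it equals $\mathbb E_S\log(A/B)$. These identities prove (5).

**Proposition 4.** *For all $n$, all $R\ge0$ and all $\alpha\in(0,\infty]$, we have $\Delta_\alpha(n,R)\ge n\Gamma_\alpha(R)$.*

*Proof.* Fix a code $C$ with $D_\alpha(W_C\|Q^n)<\infty$.

*Case $\alpha\ge1$.* Let $X$ be a uniformly chosen entry of $C$, and let $P$ be the law of $X_J$. Given $V$, draw $Y$ from the product law $V_X$. Lemma 3 gives $D(V_C\|Q^n)\ge n\Phi(P,V)$. Taking $V=W$ settles $\alpha=1$.

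For $\alpha>1$, convexity and additivity give $D(V_C\|W_C)\le nD(V\|W|P)$. Since $\lambda<0$, formula (5) yields
$$D_\alpha(W_C\|Q^n)\ge D(V_C\|Q^n)+\lambda D(V_C\|W_C)\ge n\Psi_\alpha(P,V).$$
This holds for every $V$, with the same $P$.

*Case $\alpha<1$.* Let $A$ be the joint law of a uniformly chosen entry of $C$ and its output through $W$. Let $S_Y$ attain the minimum in (5) for $D_\alpha(W_C\|Q^n)$, and set $S(x,y)=S_Y(y)A(x|y)$. By the chain rule,
$$D(S_Y\|W_C)=D(S\|A)\ge D(S_{Y|X}\|W|S_X).$$
Since $S\ll A$, Lemma 3 applies to $S$, and its pair $(P,V)$ satisfies $V_a\ll W_a$ (take $V_a=W_a$ when $P(a)=0$). Since $\lambda>0$,
$$D_\alpha(W_C\|Q^n)=D(S_Y\|Q^n)+\lambda D(S_Y\|W_C)\ge n\Psi_\alpha(P,V).\qquad∎$$

**Proof of Theorem 1(b).** By Proposition 4, it suffices to show that $\Gamma_\alpha(R)\le0$ implies $R\ge R_\alpha$.

Let $\alpha\le1$. All terms in (4) are nonnegative. So a minimizer has $V=W$ on the support of $P$, and $\Phi(P,W)=0$. Hence $PW=Q$ and $R\ge D(W\|Q|P)\ge R_\alpha$.

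Let $\alpha>1$. Applying (5) to each row of $V$ gives
$$\Gamma_\alpha(R)=\min_P\max\Big\{\sum_aP(a)D_\alpha(W_a\|Q)-R,\ \ \max_V\big[D(PV\|Q)+\lambda D(V\|W|P)\big]\Big\}.\tag{6}$$
At a minimizing $P$, both entries are at most $0$. Taking $V=W$ in the second shows that $PW=Q$. The first then gives $R\ge R_\alpha$. ∎

This completes the proof of Theorem 1.

## 4. The normalized divergence at every rate

Yu and Tan deduce their converse from an asymptotic result, [1, Theorem 1]. We did not need that result, but it too follows from (1) and Proposition 4, in the sharp form due to Yu [2].

**Theorem 5.** *For all $W$, $Q$, $R\ge0$ and $\alpha\in(0,\infty]$,*
$$\lim_{n\to\infty}\tfrac1n\Delta_\alpha(n,R)=\Gamma_\alpha(R),$$
*and constant-composition codes attain the limit.*

Here $Q$ need not be of the form $PW$. If no letter survives the deletion in Section 3, both sides are $+\infty$.

For $1\le\alpha\le2$ this is the formula of [1, Theorem 1]; see (6). For $0<\alpha<1$, that theorem gives a lower bound and an upper bound. The lower bound is $\Gamma_\alpha(R)$, and the upper bound is at least as large, as one sees by taking $\widehat P_{Y|X}=\widetilde P_{Y|X}$ in its definition. So Theorem 5 implies both.

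*Proof.* By Proposition 4, only the upper bound remains, and we may assume $\Gamma_\alpha(R)<\infty$. Fix an $n$-type $P$. Draw the codewords independently from the uniform distribution $\mu$ on its type class.

For $x$ of type $P$ and a conditional type $V$ with $V_a\ll W_a$, let $U^V_x$ be uniform on the $V$-shell of $x$, that is, the set of words of conditional type $V$ given $x$. Put $\kappa=(n+1)^{|\mathcal X||\mathcal Y|}$. We use these standard estimates [15, Chapter 2].

* There are at most $\kappa$ conditional types.
* $W_x=\sum_Vw_VU^V_x$, where $w_V$ does not depend on $x$ and $\kappa^{-1}\le w_V\,e^{nD(V\|W|P)}\le1$.
* A $V$-shell has at least $\kappa^{-1}\exp\big(n\sum_aP(a)H(V_a)\big)$ elements, and the type class of $PV$ has at least $\kappa^{-1}e^{nH(PV)}$.

By permutation symmetry, $\mu U^V$ is uniform on the type class of $PV$. On that class $Q^n$ has the constant value $\exp\big(n\sum_b(PV)(b)\log Q(b)\big)$. Therefore
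$$D_\infty(\mu U^V\|Q^n)\le nD(PV\|Q)+\log\kappa,\qquad D_\infty(U^V_x\|Q^n)\le nD(V\|Q|P)+\log\kappa.$$
When $\Phi(P,V)<\infty$, apply (1) to the channel $U^V$ with $\varepsilon=1$:
$$\mathbb E\,e^{sD_\beta(U^V_C\|Q^n)}\le(e^{s\beta}+\beta4^s)\,\kappa^s\,e^{sn\Phi(P,V)}.\tag{7}$$

*Case $1<\alpha<\infty$.* Take $\beta=\alpha$, so that $\alpha=-s\lambda$. By convexity, $W_C^\alpha\le\kappa^s\sum_Vw_V^\alpha(U^V_C)^\alpha$ pointwise. Multiply by $(Q^n)^{-s}$, sum over output words, take expectations and use (7). It follows that some code satisfies
$$D_\alpha(W_C\|Q^n)\le n\max_V\Psi_\alpha(P,V)+O(\log n),$$
with an error term independent of $P$. Let the types $P$ converge to a minimizer in (4). The claim follows because $\max_V\Psi_\alpha(P,V)$ is continuous in $P$.

*Case $\alpha=\infty$.* We have $\Gamma_\beta\le\Gamma_\infty$, because $\beta/(1-\beta)<-1$. Apply the first case at order $\beta$, use (2), and let $\beta\to\infty$.

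*Case $\alpha=1$.* Fix $P$ attaining $\Gamma_1(R)$ and let $\beta\downarrow1$. Then $\beta/(1-\beta)\to-\infty$ while $\Phi$ is bounded, so the maximizers of $\Psi_\beta(P,\cdot)$ satisfy $D(V\|W|P)\to0$. By continuity of $\Phi$,
$$\limsup_{\beta\downarrow1}\Gamma_\beta(R)\le\Phi(P,W)=\Gamma_1(R).$$
Now use $D_1\le D_\beta$ and the first case.

*Case $0<\alpha<1$.* Choose joint $n$-types $P(a)V_a(b)$ that converge to the joint law of a minimizer in (4) and are supported within its support. On such laws $\Psi_\alpha$ is finite and continuous. By (7) with $\beta=2$, some code has
$$D_\alpha(U_C^V\|Q^n)\le D_2(U_C^V\|Q^n)\le n\Phi(P,V)+O(\log n).$$
Since $W_C\ge w_VU^V_C$ pointwise,
$$D_\alpha(W_C\|Q^n)\le D_\alpha(U^V_C\|Q^n)+\lambda\log\frac1{w_V}\le n\Psi_\alpha(P,V)+O(\log n).$$
Divide by $n$ and let $n\to\infty$. ∎
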